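\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\C}{\mathcal C}
\begin{document}

\title{ORDERING OF QUARKONIUM MASSES AND WIDTHS AT FINITE TEMPERATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The finite-temperature spectrum of heavy quarkonium is studied for the Cornell potential with a convex, power-like imaginary part of arbitrary strength. The exact complex eigenvalues are proved to be ordered. The $1S$ level is the narrowest, the $1P$ level is the second narrowest, and every radial excitation with angular momentum $l$ is broader than the lowest level with angular momentum $l+1$. The same holds for the leading-order Hamiltonian of potential nonrelativistic QCD, for all transport coefficients $\kappa>0$ and $\gamma$. If the real part of the potential keeps its vacuum form, the masses follow the same order. The lowest mass in each partial wave then increases with the absorption, and its width stays below the first-order estimate. The proof constructs a complex contour on which the square of the wave function is a positive measure.

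\medskip\noindent
Quarkonia; finite-temperature spectra; complex potential; level ordering.
\end{abstract}

\section{Introduction}\label{intr}

The suppression of quarkonium in heavy-ion collisions at RHIC and the LHC is one of the main probes of the quark-gluon plasma~\cite{MS}. Its interpretation rests on the expectation that excited states are destroyed faster than the ground state. One would like to derive this hierarchy from the in-medium spectrum.

Early calculations of that spectrum used real Hamiltonians. Karsch, Mehr and Satz screened the Cornell potential~\cite{KMS}. Matrasulov, Khanna, Butanov and Rakhimov combined the unscreened potential with thermofield dynamics, and reported from a numerical diagonalization that the charmonium masses fall with temperature~\cite{MKBR}. It was then understood that the in-medium potential is complex~\cite{LPRT,BBR,BGVP}. Recent lattice analyses find an unscreened real part, and an imaginary part that grows with distance and temperature~\cite{HotQCD,LPDW}, although other analyses favour screening (see the discussion in~\cite{LPDW}). For small dipoles, potential nonrelativistic QCD (pNRQCD) gives a complex harmonic correction to the Coulomb potential~\cite{BESV}. Corrections in the ratio of binding energy to temperature are treated in~\cite{BLMV}.

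Widths have been obtained from these potentials in two ways. The first is to average the imaginary part over vacuum wave functions. Larsen, Petreczky, Dasilva Golan and Weber explain the hierarchy of lattice widths in this way, and they note that using this first-order formula beyond weak absorption is an assumption~\cite{LPDW}. The second is to solve the non-Hermitian problem numerically~\cite{Marg,Haque}. For a screened potential, Haque finds ground-state widths below the first-order values, by tens of percent near dissociation~\cite{Haque}.

For real potentials there is an exact theory. Baumgartner, Grosse and Martin proved that $E(n+1,l)>E(n,l+1)$ when the potential has a positive Laplacian~\cite{BGM}. Their argument uses the min-max principle, which fails for complex potentials. To my knowledge, no ordering of the exact widths has been proved for a quarkonium potential.

In this paper I prove such an ordering at every strength of the imaginary part:
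\begin{equation}\label{chain}
\Gamma(1S)<\Gamma(1P)<\Gamma(1D)<\cdots,\qquad
\Gamma(nS)>\Gamma(1P),\quad \Gamma(nP)>\Gamma(1D),\ \dots\quad(n\ge2).
\end{equation}
When the real part is the vacuum Cornell potential, the masses obey the same inequalities. The masses of $1S,1P,1D,\dots$ then rise with temperature, which is opposite to the conclusion of~\cite{MKBR}.

Several ingredients are borrowed. The Darboux transformation and the concavity argument for real potentials come from~\cite{BGM}. Excluding zeros from complex rays, and bounding eigenvalues through a Stieltjes-type representation, go back to work on the anharmonic oscillator~\cite{LMSW}; see also~\cite{GM}. The shooting argument follows Wa\.zewski~\cite{Waz}. The new steps are a maximum principle for the phase of the second logarithmic derivative of the wave function, and the contour built from it. The first is a complex counterpart of the log-concavity of ground states~\cite{BL}. Rugh's complex Perron--Frobenius theory~\cite{Rugh} has a related aim but uses different means.

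Section~\ref{tfd} discusses thermofield dynamics and defines the Hamiltonians. Section~\ref{ftspec} proves the ordering theorem. Section~\ref{resdis} gives its consequences for masses and widths, and its limits.

\section{Thermofield dynamics and the in-medium Hamiltonian}\label{tfd}

Thermofield dynamics doubles the state space and generates time evolution with $\hat H=H-\tilde H$~\cite{TU}. Temperature is introduced by a Bogolyubov transformation. For the single radial mode used in~\cite{MKBR}, this transformation is implemented by the unitary operator $\exp[\vartheta(a^\dagger\tilde a^\dagger-a\tilde a)]$. It therefore leaves the spectra of $H$ and $\hat H$ unchanged. A temperature dependence found by diagonalizing a truncated matrix in the transformed basis is an effect of the truncation.

A physical shift requires a coupling to the medium. Once the medium is traced out, the generator is $H_{\rm eff}-\tilde H_{\rm eff}$ plus jump terms that act on both copies of the pair. The quarkonium correlator involves only one copy, and its poles are the eigenvalues $M-i\Gamma/2$ of the non-Hermitian operator $H_{\rm eff}$~\cite{LPRT,BBR}. I take
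\[
H_{\rm eff}=2m+V_0+\frac{p^2}{m}-\frac{\alpha}{r}+\sigma r+\frac{\gamma r^2}{2}-iW(r),\qquad \alpha>0,\quad\sigma\ge0,
\]
in two versions.
\begin{itemize}
\item[(A)] \emph{Cornell potential with absorption.} Here $\gamma=0$, and $W=\sum_jc_jr^{q_j}$ is a finite sum with $c_j>0$ and $1\le q_j\le3$.
\item[(B)] \emph{Dipole interaction.} Here $W=\kappa r^2/2$ with $\kappa>0$, and $\gamma$ is any real number. For $\sigma=0$ this is the leading-order singlet Hamiltonian of~\cite{BESV}.
\end{itemize}

Set $m=1$, measure $M$ from $2m+V_0$, and take the complex conjugate, so that the eigenvalues are $E=M+i\Gamma/2$. With $k=l+1$, the radial operators have the form
\begin{equation}\label{H}
H_l=-\frac{d^2}{dr^2}+\frac{k(k-1)}{r^2}-\frac{\alpha}{r}+U(r),\qquad U(r)=\sum_{j=1}^Ng_jr^{q_j},
\end{equation}
with a Dirichlet condition at $r=0$. Here $1\le q_1<\dots<q_N$, $g_j\ne0$ and $\theta_j=\arg g_j\in[0,\pi)$. Put
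\[
\Theta=\max_j\theta_j,\qquad \varphi=\max_j\frac{\theta_j}{q_j+2},\qquad\text{so that}\quad 3\varphi\le\Theta<\pi .
\]
Call $U$ \emph{admissible} if
\begin{equation}\label{adm}
\theta_j\ge q_j\varphi\quad\text{whenever } q_j>1 .
\end{equation}
No condition is placed on the moduli $|g_j|$. Both models are admissible, because every term with $q_j>1$ has $\theta_j=\Theta$ and $q_j\le3$. In model (A), $\Theta\le\pi/2$. In model (B), $\Theta=\arg(\gamma+i\kappa)$.

Two sectors will be used, one for the radial variable and one for energies:
\[
S=\{z\ne0:-\varphi\le\arg z\le0\},\qquad \C=\{\zeta\ne0:0\le\arg\zeta\le\Theta\}.
\]
Their interiors are $S^\circ$ and $\C^\circ$. Since $\Theta<\pi$, the set $\C$ is closed under addition.

\section{Finite-temperature spectrum}\label{ftspec}

Throughout this section $U$ is admissible, and $y$ denotes $\arg z$. For an eigenfunction $u$ of $H_l$ define
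\[
w=-\frac{u'}{u},\qquad \omega=w+\frac kz,\qquad v=\omega'=w'-\frac{k}{z^2}.
\]
Call $u$ \emph{principal} if it has no zero in $S$ and $v(S)\subset\C$. We shall see that a principal eigenfunction yields a contour on which eigenvalues can be compared, and that one always exists.

\subsection{Preliminaries}

Three standard facts are needed.

\smallskip\noindent
(F1) The operator $e^{-i\Theta/2}H_l$, defined by its quadratic form, is m-sectorial with compact resolvent. It is a holomorphic family of type (B) in the $g_j$~\cite[Chs.~VI, VII]{Kato}. Hence the spectrum is discrete, algebraically simple eigenvalues are locally holomorphic in the $g_j$, and a finite limit of eigenvalues is an eigenvalue. Each eigenspace is one-dimensional. An eigenvalue is algebraically simple if $\int_0^\infty u^2dr\ne0$, since $(H_l-E)f=u$ would force this integral to vanish.

\smallskip\noindent
(F2) Eigenfunctions continue holomorphically to every sector. The Frobenius expansion gives $u=z^k(1+O(z))$ after normalization, and
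\begin{equation}\label{v0}
\omega(0)=\frac{\alpha}{2k},\qquad v=v_0+O(z),\qquad (2k+1)v_0=E+\frac{\alpha^2}{4k^2}.
\end{equation}

\smallskip\noindent
(F3) In closed subsectors of $|\theta_N+(q_N+2)y|<\pi$, the Liouville--Green approximation~\cite[Ch.~6]{Olver} shows that $u$ has no zeros for large $|z|$ and that
\[
w=\sqrt{g_N}\,z^{q_N/2}(1+o(1)),\qquad v=\tfrac12q_N\sqrt{g_N}\,z^{q_N/2-1}(1+o(1)).
\]
The second formula follows from the first by Cauchy's estimate. By \eqref{adm} this sector contains $S$, so $u$ and $u'$ decay faster than exponentially in $S$. The estimates in (F2) and (F3) are locally uniform in the $g_j$ and $E$.

\smallskip
The Coulomb part of $H_l$ is bounded below by $-\alpha^2/4k^2$. Taking the expectation value of $H_l$ in $u$ therefore gives
\begin{equation}\label{range}
E+\frac{\alpha^2}{4k^2}\in\C,\qquad\text{and hence}\quad v_0\in\C .
\end{equation}
If $\Theta>0$, then $\arg v$ tends at infinity to
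\begin{equation}\label{infty}
\tfrac12(\theta_N+q_Ny)-y\in(0,\Theta)\qquad(-\varphi\le y\le0).
\end{equation}
The inclusion follows from \eqref{adm} if $q_N>1$, and from $\theta_N=\Theta=3\varphi$ if $q_N=1$.

\begin{lemma}\label{rays}
Let $\Theta>0$. No eigenfunction vanishes on the boundary rays of $S$. Moreover $\Im(zw)>0$ for $y=0$, and $\Im(zw)<0$ for $y=-\varphi$.
\end{lemma}

\begin{proof}
On the ray $z=\rho e^{iy}$ let $J=\Im(\bar u\,\partial_\rho u)$. Then $J$ vanishes at both ends, and $\partial_\rho J=h|u|^2$ with
\[
h(\rho)=\sum_j|g_j|\rho^{q_j}\sin\big(\theta_j+(q_j+2)y\big)-\frac{\alpha\sin y}{\rho}-\Im(e^{2iy}E).
\]
For $y=0$ the function $h$ is strictly increasing. Since $\int h|u|^2d\rho=0$, it changes sign once, from negative to positive, and so $J<0$. For $y=-\varphi$ the angles $\theta_j-(q_j+2)\varphi$ lie in $[-3\varphi,0]\subset(-\pi,0]$. Then $h$ is strictly decreasing, and $J>0$. In both cases $J\neq0$ implies $u\ne0$, and $J=-|u|^2\Im(zw)/\rho$.
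\end{proof}

\subsection{A maximum principle}

Let $u$ have no zero in $S$, and define the radial average
\[
v_{\rm av}(z)=\int_0^1v(xz)\,dx=\frac{\omega(z)-\omega(0)}{z}.
\]
The Schr\"odinger equation becomes $\omega^2-2kv_{\rm av}-v=U-E$. Differentiating twice, and using $zv_{\rm av}'=v-v_{\rm av}$, we get
\begin{align}
v'&=2wv+\frac{2kv_{\rm av}}{z}-U',\label{first}\\
v''&=2wv'+2v^2+\frac{4k(v-v_{\rm av})}{z^2}-U''.\label{second}
\end{align}
The Coulomb term and the energy no longer appear explicitly. The linear term of $U$ does not contribute to $U''$.

\begin{lemma}\label{max}
Let $\Theta>0$ and $0<\varepsilon<(\pi-\Theta)/2$. Suppose that $u$ and $v$ have no zeros in $S$, and that $-\varepsilon<\arg v<\Theta+\varepsilon$ there. Then $u$ is principal, and $v(S^\circ)\subset\C^\circ$.
\end{lemma}

\begin{proof}
Write $z=e^{x+iy}$, $D=z\,d/dz$, $\Lambda=\log v$ and $\tau=\Im\Lambda$. The function $\tau$ is harmonic, and $D\Lambda=\tau_y+i\tau_x$. Equation \eqref{second} becomes
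\[
D^2\Lambda+(D\Lambda)^2-(1+2zw)D\Lambda=2z^2v+4k\Big(1-\frac{v_{\rm av}}{v}\Big)-\frac{z^2U''}{v}.
\]
At a point where $\tau_x=0$, its imaginary part reads
\begin{equation}\label{touch}
\tau_{xx}-2\Im(zw)\,\tau_y=2\Im(z^2v)-4k\Im\frac{v_{\rm av}}{v}-\Im\frac{z^2U''}{v}.
\end{equation}
By \eqref{adm}, each nonzero term of $z^2U''=\sum_j q_j(q_j-1)g_jz^{q_j}$ lies in $\C$ for $z\in S$.

Suppose that $\inf\tau=-\delta<0$. By \eqref{range} and \eqref{infty}, the infimum is not approached at $0$ or $\infty$. It is therefore attained on a boundary ray. At that point $\tau_x=0$ and $\tau_{xx}\ge0$. Also $\tau_y\le0$ if $y=0$, and $\tau_y\ge0$ if $y=-\varphi$. By Lemma~\ref{rays}, the left side of \eqref{touch} is nonnegative. On the right side:
\begin{itemize}
\item $\arg(z^2v)=2y-\delta\in(-\pi,0)$, so the first term is negative;
\item $v_{\rm av}/v$ is an average of numbers with arguments in $[0,\Theta+2\varepsilon]\subset[0,\pi)$, so the second term is nonpositive;
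\item the terms of $z^2U''/v$ have arguments in $[\delta,\Theta+\delta]\subset(0,\pi)$, so the third term is nonpositive.
\end{itemize}
This is a contradiction.

Suppose next that $\sup\tau=\Theta+\delta>\Theta$. The supremum is again attained on a boundary ray, where the left side of \eqref{touch} is now nonpositive. There $\arg(z^2v)=\Theta+\delta+2y\in(0,\pi)$, because $2\varphi<\Theta$. The numbers averaged in $v_{\rm av}/v$, and the terms of $z^2U''/v$, have arguments in $(-\pi,0]$. The right side is thus positive, which is again a contradiction.

Hence $0\le\tau\le\Theta$. By \eqref{infty}, $\tau$ is not identically $0$ or $\Theta$, so both inequalities are strict in $S^\circ$.
\end{proof}

Since $w'=v+k/z^2$ and $2\varphi<\Theta$, a principal eigenfunction with $\Theta>0$ satisfies
\begin{equation}\label{wprime}
0\le\arg w'<\Theta\ \text{ on } S,\qquad \arg w'>0\ \text{ if } y<0 .
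\end{equation}

\subsection{A contour of positive weight}

\begin{lemma}\label{contour}
Let $\Theta>0$ and let $u$ be principal. There is a smooth curve $z(t)\in S^\circ$, $0<t<\infty$, with
\begin{equation}\label{curve}
\dot z=e^{-i\psi(t)},\qquad 0<\psi<\frac\Theta2,\qquad t\cos\frac\Theta2\le\Re z\le|z|\le t,
\end{equation}
along which $u^2\dot z$ has constant phase.
\end{lemma}

\begin{proof}
Consider the system
\begin{equation}\label{flow}
\dot z=e^{-i\psi},\qquad \dot\psi=-2\Im(we^{-i\psi})
\end{equation}
in a neighbourhood of $K=S\times[0,\Theta/2]$. It conserves $\arg(u^2\dot z)$. Along its solutions
\[
\dot y=-\frac{\sin(\psi+y)}{|z|},\qquad\text{and}\qquad \ddot\psi=-2\Im(w'e^{-2i\psi})\ \text{ whenever }\dot\psi=0 .
\]

\emph{The boundary of $K$.} There are four cases.
\begin{enumerate}
\item $\psi=0$ and $y<0$. Either $\dot\psi\ne0$, or $\ddot\psi<0$ by \eqref{wprime}.
\item $\psi=\Theta/2$. Either $\dot\psi\ne0$, or $\ddot\psi>0$ by \eqref{wprime}.
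\item $y=-\varphi$. Either $\dot y\ne0$, or $\psi=\varphi$. In the latter case Lemma~\ref{rays} gives $\dot\psi=-2\Im(zw)/|z|>0$, so $\ddot y=-\dot\psi/|z|<0$.
\item $y=0$. Either $\dot y<0$, or $\psi=0$. In the latter case Lemma~\ref{rays} gives $\dot\psi<0$, so $\ddot y>0$.
\end{enumerate}
Every tangency is thus from the outside. A solution through a point of $\partial K$ lies outside $K$ just before that time or just after it. If $y=0$, or if $(y,\psi)=(-\varphi,0)$, it lies outside just before.

\emph{Shooting.} Fix $\eta>0$ and start from the interior point $(z,\psi)=(\eta e^{-i\beta},\beta)$, with $0<\beta<\varphi$. If the solution reaches $\partial K$, it leaves $K$ immediately after its first contact. That contact has $y<0$ and is of exactly one of two types:
\[
\text{I: }\ \psi=0,\ y>-\varphi;\qquad\qquad \text{II: }\ \psi>0,\ \text{ and } y=-\varphi \text{ or }\psi=\Theta/2 .
\]
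By continuous dependence on the initial point, nearby solutions have their first contact nearby. The values of $\beta$ of each type therefore form an open set.

For $\beta=0$, case~4 shows that the solution leaves $K$ at once, so small $\beta$ are of type I. For $\beta=\varphi$, case~3 shows the same, so $\beta$ near $\varphi$ are of type II. Since $(0,\varphi)$ is connected, some $\beta$ is of neither type. Its solution $(z_\eta,\psi_\eta)$ stays in $K$ and satisfies
\[
\eta\cos\varphi+t\cos(\Theta/2)\le\Re z_\eta\le|z_\eta|\le t+\eta ,
\]
so it exists for all $t\ge0$.

\emph{The limit.} As $\eta\to0$, these solutions are uniformly bounded and uniformly Lipschitz on compact subsets of $0<t<\infty$. A subsequence converges to a solution of \eqref{flow} that lies in $K$ for all $t>0$. By the boundary analysis it never touches $\partial K$.
\end{proof}

Multiply $u$ by a constant so that $u^2\dot z=|u|^2$ on this curve. Cauchy's theorem gives
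\begin{equation}\label{measure}
\int_0^\infty r^qu(r)^2\,dr=\int_0^\infty z(t)^q\,|u(z(t))|^2\,dt\qquad(q\ge0).
\end{equation}
The case $q=0$ and (F1) show that a principal eigenvalue is algebraically simple. The next identity replaces the Rayleigh--Ritz principle.

\begin{lemma}\label{identity}
Let $\Theta>0$, and let $u$ be a principal eigenfunction of $H_l$ with eigenvalue $E_*$. Let $P$ be holomorphic in $S$, of order $z^{-2}$ at most at $0$, and polynomially bounded at $\infty$. Suppose that $(H_l+P)\chi=E\chi$ in $S$, that $\chi=O(z^k)$ and $\chi'=O(z^{k-1})$ at $0$, and that $\chi,\chi'$ decay exponentially at $\infty$. Then, along the curve of Lemma~\ref{contour},
\begin{equation}\label{id}
(E-E_*)\int|\chi|^2dt=\int e^{2i\psi}|\chi'+w\chi|^2dt+\int P|\chi|^2dt .
\end{equation}
In particular, if $\chi\not\equiv0$ and $P(S^\circ)\subset\C^\circ$, then $E-E_*\in\C^\circ$.
\end{lemma}

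\begin{proof}
The ratio $f=\chi/u$ satisfies $-(u^2f')'+u^2Pf=(E-E_*)u^2f$. On the curve, $u^2f'=|u|^2e^{2i\psi}\dot f$. Multiplying the equation by $\dot z$ gives
\[
-\frac{d}{dt}\big(|u|^2e^{2i\psi}\dot f\big)+|u|^2Pf=(E-E_*)|u|^2f .
\]
Now multiply by $\bar f$ and integrate by parts, using $|uf|=|\chi|$ and $|u\dot f|=|\chi'+w\chi|$. The boundary term has modulus $|\chi|\,|\chi'+w\chi|$ and vanishes at both ends. The last statement follows from $0<2\psi<\Theta$.
\end{proof}

\subsection{Existence of the principal level}

\begin{lemma}\label{exist}
Every $H_l$ has a principal eigenfunction. When the $g_j$ are varied slightly among admissible values, the eigenvalue continued by \emph{(F1)} remains principal.
\end{lemma}

\begin{proof}
\emph{Real potentials.} Let $\Theta=0$ and let $u>0$ be the ground state. We show that $v>0$, which is the concavity property of~\cite{BGM}. By \eqref{first},
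\[
(u^2v)'=\frac{u^2R}{r^2},\qquad R=2k\big(\omega-\omega(0)\big)-r^2U',\qquad R'=2kv-(r^2U')' ,
\]
and $(r^2U')'>0$. By \eqref{range}, $v_0>0$. If $v$ had a first zero $r_0$, then $R(r_0)\le0$ and $R'(r_0)<0$. Thus $R$ and $v$ are negative just beyond $r_0$. As long as $v<0$, the function $R$ decreases, and so does $u^2v$. This continues for all $r>r_0$ and contradicts $u^2v\to0$. Hence $u$ is principal.

\emph{Stability.} A principal eigenvalue is algebraically simple, by self-adjointness if $\Theta=0$ and by \eqref{measure} otherwise. It therefore continues to nearby $g_j$. The angles $\varphi$ and $\Theta$ are continuous in the $g_j$. The continued eigenfunction satisfies the hypotheses of Lemma~\ref{max}: near $0$ and $\infty$ by the uniformity in (F2) and (F3), and on the remaining compact set by continuity. So it is principal if the new $\Theta$ is positive. If the new $\Theta$ is zero, it has no zeros on $(0,\infty)$ and is the ground state.

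\emph{A bound.} Let $\Theta>0$ and let $E_*$ be principal. Apply \eqref{id} to $\chi=z^ke^{-\alpha z/2k}$, with $P=-U$ and $E=-\alpha^2/4k^2$:
\[
\Big(E_*+\frac{\alpha^2}{4k^2}\Big)\int|\chi|^2dt+\int e^{2i\psi}|\chi'+w\chi|^2dt=\int U|\chi|^2dt .
\]
By \eqref{range} and \eqref{curve}, both terms on the left lie in $\C\cup\{0\}$. Multiply by $e^{-i\Theta/2}$ and take real parts. This gives
\begin{equation}\label{bound}
\cos\frac\Theta2\;\Big|E_*+\frac{\alpha^2}{4k^2}\Big|\le\frac{\int|U||\chi|^2dt}{\int|\chi|^2dt}.
\end{equation}
By \eqref{curve}, the right side stays bounded when the $|g_j|$ are fixed and $\Theta$ stays away from $\pi$.

\emph{Continuation.} The coefficients $g_j(s)=|g_j|e^{is\theta_j}$, $0\le s\le1$, are admissible. The set of $s$ for which a principal eigenfunction exists contains $0$ and is open. To see that it is closed, let $s_n\to s>0$ within this set. By \eqref{bound}, a subsequence of the principal eigenvalues converges, and by (F1) the limit is an eigenvalue. The eigenfunctions, normalized as in (F2), converge locally uniformly.

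The limit $u$ has no zeros in $S^\circ$ by Hurwitz's theorem, and none on the boundary rays by Lemma~\ref{rays}. Also $v(S)\subset\C\cup\{0\}$, and $v\not\equiv0$ because $v_0\ne0$. Near a zero of $v$, even one on a boundary ray, $\arg v$ would fill an open interval of length at least $\pi$. This is impossible because $\Theta<\pi$. So $u$ is principal, and the set is all of $[0,1]$.
\end{proof}

\subsection{The ordering theorem}

\begin{theorem}
Let $\alpha>0$, and let $U$ be admissible with $\Theta>0$. Each $H_l$ has exactly one principal eigenvalue $E_l$. It is algebraically simple, and it is the continuation of the ground state along $g_j(s)=|g_j|e^{is\theta_j}$. For every $l\ge0$:
\begin{itemize}
\item[\emph{(a)}] $0<\arg(E_{l+1}-E_l)<\Theta$;
\item[\emph{(b)}] $0<\arg(E-E_{l+1})<\Theta$ for every eigenvalue $E\ne E_l$ of $H_l$;
\item[\emph{(c)}] $-q_j\varphi<\arg(\partial E_l/\partial g_j)<0$ for every $j$.
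\end{itemize}
All the quantities whose arguments appear here are nonzero.
\end{theorem}

\begin{proof}
For each $l$ choose a principal eigenfunction $u_l$, with eigenvalue $E_l$ and associated functions $w_l$ and $v_l$. The sector $S$ does not depend on $l$.

(a) We have $H_{l+1}=H_l+2k/z^2$, and $2k/z^2\in\C^\circ$ on $S^\circ$. Apply Lemma~\ref{identity} with $u=u_l$ and $\chi=u_{l+1}$.

(b) Let $H_lf=Ef$ with $E\ne E_l$, and put $\chi=f'+w_lf$. This is holomorphic in $S$, since $u_l$ has no zeros there. The factorizations
\[
H_l-E_l=(-\partial+w_l)(\partial+w_l),\qquad H_{l+1}+2v_l-E_l=(\partial+w_l)(-\partial+w_l)
\]
show that $(H_{l+1}+2v_l)\chi=E\chi$. From $(u_l\chi)'=(E_l-E)u_lf$ we see that $\chi\not\equiv0$, and that $\chi=O(z^{k+1})$ and $\chi'=O(z^k)$ at $0$. The decay at infinity follows from (F3). By Lemma~\ref{max}, $2v_l\in\C^\circ$ on $S^\circ$. Apply Lemma~\ref{identity} to $H_{l+1}$, with $u=u_{l+1}$ and $P=2v_l$.

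Statements (a) and (b) show that $E_l$ has a strictly smaller imaginary part than any other eigenvalue of $H_l$. It is therefore the only principal eigenvalue. By Lemma~\ref{exist} it is the continuation of the ground state.

(c) Differentiating the eigenvalue equation gives
\[
\frac{\partial E_l}{\partial g_j}=\frac{\int_0^\infty r^{q_j}u_l^2\,dr}{\int_0^\infty u_l^2\,dr}.
\]
By \eqref{measure}, this is an average of $z^{q_j}$ over a probability measure on $S^\circ$. Finally $q_j\varphi<\pi$, by \eqref{adm} and $3\varphi<\pi$.
\end{proof}

\section{Results and discussion}\label{resdis}

Write $E_l=M_l+i\Gamma_l/2$. These are the levels $1S,1P,1D,\dots$. All other eigenvalues of $H_l$ are its radial excitations. Parts (a) and (b) of the theorem give the hierarchy \eqref{chain}.

\begin{corollary}\label{order}
In models \emph{(A)} and \emph{(B)}, for all values of the parameters, $\Gamma_0<\Gamma_1<\Gamma_2<\cdots$. Every radial excitation with angular momentum $l$ has a width greater than $\Gamma_{l+1}$. The same inequalities hold for the masses in model \emph{(A)}, and in model \emph{(B)} when $\gamma\ge0$.
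\end{corollary}

In the spin-averaged model, therefore,
\[
\Gamma(J/\psi)<\Gamma(\chi_c)<\Gamma(\psi(2S)),\qquad \Gamma(\Upsilon(1S))<\Gamma(\chi_b(1P))<\Gamma(\Upsilon(nS))\quad(n\ge2).
\]
This holds at every temperature, even when the widths exceed the vacuum level spacings. The lowest level of a partial wave never merges with another level of that wave at an exceptional point. If $\Theta<\pi/2$, the theorem also bounds the difference of widths by the mass splitting: $0<\Delta\Gamma<2\tan\Theta\;\Delta M$ for each pair compared in (a) and (b).

\begin{corollary}\label{temp}
Keep $\alpha$ and $\sigma$ fixed. In model \emph{(A)}, suppose that all $dc_j/dT\ge0$ and that at least one is positive. Then $dM_l/dT>0$ and $d\Gamma_l/dT>0$ for every $l$. In model \emph{(B)} with $\kappa,\gamma\propto T^3$, one has $d\Gamma_l/dT>0$ always, and $dM_l/dT>0$ if $\gamma\ge0$.
\end{corollary}

\begin{proof}
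In model (A), $dE_l/dT=i\sum_j(dc_j/dT)\,\partial E_l/\partial g_j$. Since $q_j\varphi\le\pi/2$, part (c) puts this number in the open first quadrant. In model (B), $dE_l/dT=(3g/T)\,\partial E_l/\partial g$ with $g=(\gamma+i\kappa)/2$. Here $\varphi=\Theta/4$, so the argument of $dE_l/dT$ lies in $(\Theta/2,\Theta)$.
\end{proof}

Absorption alone thus raises these masses. A falling mass requires a change in the real part of the potential, such as screening or a negative $\gamma$.

The theorem also controls the error of the first-order formula used in~\cite{LPDW}. In model (A), fix $l$. Let $H^0$ be the vacuum operator and $M^0$ its lowest eigenvalue. Let $\langle\cdot\rangle_0$ and $\langle\cdot\rangle_1$ denote expectation values in the ground states of the self-adjoint operators $H^0$ and $H^0+W$. Put $\delta M=M_l-M^0$ and $\Gamma^{(1)}=2\langle W\rangle_0$.

\begin{corollary}\label{bounds}
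In model \emph{(A)}, $\delta M>0$ and
\begin{equation}\label{disc}
4\,\delta M^2\le\Gamma_l\big(\Gamma^{(1)}-\Gamma_l\big).
\end{equation}
In particular, $\Gamma_l<\Gamma^{(1)}$ and $\delta M\le\Gamma^{(1)}/4$. Moreover,
\begin{equation}\label{two}
2\langle W\rangle_1\le\Gamma_l\le4\langle W\rangle_1,\qquad
\langle H^0-M^0\rangle_1\le\delta M\le2\langle H^0-M^0\rangle_1 .
\end{equation}
\end{corollary}

\begin{proof}
The potential $U=\sigma r+gW$ is admissible for $0\le\arg g<\pi$. By Lemma~\ref{exist} and the theorem, $F(g)=E_l(g)-M^0$ is holomorphic in the upper half-plane and across the positive axis. For $\Im g>0$ we have $\Im F>0$. For $g>0$, the Rayleigh--Ritz principle gives $0<F(g)\le g\langle W\rangle_0$. A function with these properties has the representation~\cite[Thm.~6.2]{SSV}
\[
F(g)=bg+\int_{(0,\infty)}\frac{g}{g+\xi}\,d\nu(\xi),\qquad b\ge0,\quad\nu\ge0 .
\]
Letting $g\to0^+$ gives $b+\int d\nu/\xi\le\langle W\rangle_0$. By part (c), $F$ is not linear, so $\nu\ne0$. At $g=i$,
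\[
\delta M=\int\frac{d\nu}{1+\xi^2}>0,\qquad
\frac{\Gamma_l}{2}=b+\int\frac{\xi\,d\nu}{1+\xi^2},\qquad
\frac{\Gamma^{(1)}-\Gamma_l}{2}\ge\int\frac{d\nu}{\xi(1+\xi^2)} .
\]
The Cauchy--Schwarz inequality now gives \eqref{disc}. At $g=1$, the Hellmann--Feynman theorem gives
\[
\langle W\rangle_1=F'(1)=b+\int\frac{\xi\,d\nu}{(1+\xi)^2},\qquad
\langle H^0-M^0\rangle_1=F(1)-F'(1)=\int\frac{d\nu}{(1+\xi)^2}.
\]
Then \eqref{two} follows from $\frac12(1+\xi)^2\le1+\xi^2\le(1+\xi)^2$.
\end{proof}

For this class of potentials, the first-order formula always overestimates the width of the lowest level in each partial wave. This is the trend seen numerically in~\cite{Haque} for a different potential. By \eqref{disc}, the mass shift is small compared with the width whenever that formula is accurate. This is consistent with the lattice finding of broad states with little mass shift~\cite{LPDW}.

The results have three limits. First, they concern the poles of the potential model, and a very broad pole need not produce a visible peak in a spectral function. Second, the theorem compares every level with the lowest levels of the partial waves. It does not order the radial excitations among themselves, so $\Gamma(2S)<\Gamma(3S)$ at arbitrary absorption is not proved here.

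Third, screened real parts and imaginary parts that saturate at large distance are not covered. Some condition on the shape of $W$ is necessary, because growth with $r$ alone does not imply \eqref{chain}. To see this, take $\sigma>0$ and $W=\epsilon(1-e^{-\mu r})$. The first-order width is $2\epsilon(1-\langle e^{-\mu r}\rangle)$, and $\langle e^{-\mu r}\rangle$ is of exact order $\mu^{-2l-3}$ as $\mu\to\infty$. For large $\mu$ and small $\epsilon$ one therefore has $\Gamma(2S)<\Gamma(1P)$.

\end{document}
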